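\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\TA}{\operatorname{TA}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\Z}{\mathbf Z}

\title[Jacobian Minors and Tame Automorphisms]{Jacobian Minors and Non-Finite Generation of Tame Polynomial Automorphism Groups in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

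\begin{abstract}
Let $k$ be a field of characteristic $p>0$, let $n\ge2$, and let $U_n(k)$
be the group of tame automorphisms of affine $n$-space that are tangent to
the identity at the origin. We show that the coefficient of
$\prod_{i\ne j}x_i^{p^{r+1}-1}$ in
\[
F_j\det(\partial F_a/\partial x_b)_{a,b\ne j}
\]
is an additive function of $F\in U_n(k)$. This gives a short proof of the
theorem of Bara\'nczuk and \'Slusarski on the characters of $U_n(k)$ for
finite $k$, including the splittings, the dimension of the mod-$p$
abelianization, and the optimal jet orders. The proof lifts $F$ to
characteristic zero and applies one divisibility argument. It uses neither
de Rham cohomology nor the Cartier operator. The same argument shows that
affine maps and elementary maps of bounded degree never generate the tame
group. Thus the Maubach--Willems conjecture holds over every field of
positive characteristic, and the Rips conjecture is false.
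\end{abstract}

\maketitle

\section{Introduction}

For a field $k$, write $\Aff_n(k)$ for the group of affine automorphisms of
$\mathbf A^n_k$. An \emph{elementary map} $E_i(f)$ adds to $x_i$ a
polynomial $f$ in the other variables and leaves those variables unchanged.
The affine and elementary maps generate the tame group $\TA_n(k)$. By a
theorem of Derksen, one nonlinear elementary map suffices, together with
$\Aff_n(k)$, when $n\ge3$ and $k$ has characteristic zero
\cite[Section~5.2]{vdE}. Maubach and Willems \cite{MW} predicted the
opposite behavior over finite fields.

\begin{conjecture}[Maubach--Willems]
\label{conj:MW}
For $k$ finite and $n\ge3$, adjoining finitely many tame automorphisms to
$\Aff_n(k)$ always generates a proper subgroup of $\TA_n(k)$.
\end{conjecture}

Bara\'nczuk and \'Slusarski \cite{BS} proved this by constructing
infinitely many independent characters of
\[
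U_n(k)=\{F\in\TA_n(k):F(0)=0,\ JF(0)=I_n\}.
\]
Their construction iterates the Cartier operator on a de Rham class
attached to $F$. We replace it by a formula.

Let $k$ have characteristic $p>0$, and let $n\ge2$. For $r\ge0$ and
$1\le j\le n$, set
\[
m_{r,j}=\prod_{i\ne j}x_i^{p^{r+1}-1},
\qquad
N_r=\deg m_{r,j}=(n-1)(p^{r+1}-1).
\]
For a polynomial map $F=(F_1,\ldots,F_n)$, let $M_j(F)$ be the minor of
$JF$ obtained by deleting row $j$ and column $j$, and define
\begin{equation}
\label{eq:definition}
\chi_{r,j}(F)=\text{the coefficient of $m_{r,j}$ in $F_j\,M_j(F)$}.
\end{equation}
Let $S_{n,p}=\{s\ge0:N_s\ge2\}$. This set contains every $s\ge0$, except
that $0$ is omitted when $n=p=2$.

\begin{theorem}[Character quotients]
\label{thm:main}
Let $k$ be a field of characteristic $p>0$, and let $n\ge2$. Each
$\chi_{r,j}$ is a homomorphism $U_n(k)\to(k,+)$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
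\item Every $F\in U_n(k)$ has $\chi_{r,j}(F)\ne0$ for only finitely many
pairs $(r,j)$.
\item The map $\chi_{\mathrm{all}}=(\chi_{s,j})_{s,j}$ sends $U_n(k)$ onto
$\bigoplus_{s\in S_{n,p}}(k^n,+)$.
\item For each $j$, the map $\chi_{S,j}=(\chi_{s,j})_s$ from $U_n(k)$ to
$\bigoplus_{s\in S_{n,p}}(k,+)$ has a section that is a group homomorphism.
\item Let $Q_n(k)$ be the quotient of $U_n(k)$ by the subgroup generated by
all commutators and $p$th powers. If $k$ is finite, then
$\dim_{\Fp}Q_n(k)=\aleph_0$.
\item The character $\chi_{r,j}$ factors through the jet of order $N_r$ at
the origin. For $r\in S_{n,p}$, it factors through no jet of smaller order.
\end{enumerate}
\end{theorem}

For finite $k$, this is the main theorem of \cite{BS}, namely their
Theorem~1.2, together with their result on jets. The characters agree with
theirs up to a power of Frobenius (Proposition~\ref{prop:comparison}).

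The proof also yields a statement about degrees. For $D\ge1$, let $H_D$ be
the subgroup generated by $\Aff_n(k)$ and all $E_i(f)$ with $\deg f\le D$.

\begin{theorem}[Degree obstruction]
\label{thm:degree}
Let $k$ be a field of characteristic $p>0$, and let $n\ge2$. For
$r\in S_{n,p}$ and every $j$, the map $E_j(m_{r,j})$ does not belong to
$H_{N_r-1}$.
\end{theorem}

\begin{corollary}[Non-finite generation]
\label{cor:generation}
The assertion of Conjecture~\ref{conj:MW} holds for all $n\ge2$ and all
fields of positive characteristic. For finite $k$, the group $\TA_n(k)$ is
finitely generated only for $n=1$, when it is finite.
\end{corollary}

Belov-Kanel, Elishev, and Yu \cite[Section~2.2]{BEY} call the following
statement the Rips conjecture: over an infinite field of odd
characteristic, and for $n>3$, the linear maps and $E_1(x_2x_3)$ generate
the origin-preserving tame group. These generators lie in $H_2$, so
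Theorem~\ref{thm:degree} disproves it.

The argument has three steps:
\[
\text{lifting}\longrightarrow\text{divisibility}
\longrightarrow\text{additivity}.
\]
A tame map of Jacobian determinant one lifts to characteristic zero, where
it defines a closed $(n-1)$-form. The number $\chi_{r,j}(F)$ is the
reduction of one coefficient of this form. That coefficient is divisible by
$p^{r+1}$ for every exact form, while a closed monomially graded form of low
weight becomes exact after multiplication by a positive integer smaller
than $p^{r+1}$. So the low-weight terms contribute nothing modulo $p$, in
any coordinates. The other terms are handled by tangency to the identity.

The proof in \cite{BS} is the only earlier one known to us. From it we take
the flux form $F^*\lambda-\lambda$ and its cocycle identity, the
observation that tangent maps preserve lowest-weight terms, and the test
shears with the deduction of (ii)--(iv) from their values. As explained
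there, the flux and the shears also occur in Ma's work on formal
automorphisms; see \cite{Ma} for the shears. The lifting of tame maps to
characteristic zero, and the ring we use for it, appear in Maubach and Rauf
\cite[Sections~5 and~7]{MR}. Divisibility of the coefficients of exact
forms is a classical tool \cite{Katz}, and the link between iterated
Cartier operators and closed lifts is familiar from de Rham--Witt theory
\cite{Illusie}.

The new step is Lemma~\ref{lem:low}. It takes the place of the computation
of de Rham cohomology, the Cartier isomorphism and its naturality, and the
admissibility theorem of \cite{BS}. It also removes the reduction to a
subgroup of finite index. The proofs of the three results above use nothing
from the works just cited. Tameness is needed only for the lifting, and
finiteness of $k$ only for counting.

Section~\ref{sec:lifts} constructs the lifts, Section~\ref{sec:forms}
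proves the divisibility lemma, and Section~\ref{sec:characters} deduces
additivity. Section~\ref{sec:shears} completes the proofs and compares the
two constructions. Section~\ref{sec:scope} discusses the limits of the
method.

\section{Tame automorphisms and their lifts}
\label{sec:lifts}

Throughout, $k$ has characteristic $p>0$ and $n\ge2$. Products of
polynomial maps are compositions, $FG=F\circ G$, so $(FG)^*=G^*F^*$.

Let $\Lambda=\Z[t_c:c\in k]$, with the surjection $\Lambda\to k$ given by
$t_c\mapsto c$. Any other torsion-free commutative ring mapping onto $k$
would serve; for $k=\Fp$ one can take $\Z$. Differential forms are
polynomial forms in $x_1,\ldots,x_n$ with coefficients in $\Lambda$ or $k$,
and $d$ is linear over the coefficient ring. A bar denotes reduction from
$\Lambda$ to $k$. Reduction commutes with composition, pullback, and $d$.

\begin{lemma}[Lifting]
\label{lem:lift}
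Let $F\in H_D$ satisfy $\det JF(0)=1$. Then $F$ is the reduction of a
product of elementary maps $E_i(f)$ over $\Lambda$ with $\deg f\le D$. In
particular, every $F\in U_n(k)$ has a lift $\widetilde F$ with
$\det J\widetilde F=1$.
\end{lemma}

\begin{proof}
By Gaussian elimination, $\Aff_n(k)$ is generated by the maps
$\Delta_c=(cx_1,x_2,\ldots,x_n)$, $c\in k^\times$, and the $E_i(f)$ with
$\deg f\le1$. Inversion and conjugation by $\Delta_c$ both turn $E_i(f)$
into some $E_i(g)$ with $\deg g=\deg f$. Hence $F$ is one map $\Delta_c$
times a product of maps $E_i(f)$ with $\deg f\le D$. Elementary maps over
any commutative ring have Jacobian determinant one, so $c=1$. Now lift the
nonzero coefficients of each $f$ to $\Lambda$. The last assertion follows
because $\TA_n(k)=\bigcup_DH_D$.
\end{proof}

\section{Closed forms in characteristic zero}
\label{sec:forms}

Fix $r$ and $j$, and put
\[
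P=p^{r+1},
\qquad
\omega_j=(-1)^{j-1}dx_1\wedge\cdots\wedge\widehat{dx_j}\wedge\cdots\wedge dx_n.
\]
For an $(n-1)$-form $\theta$, let $L(\theta)=L_{r,j}(\theta)$ be the
coefficient of the monomial form $m_{r,j}\omega_j$ in $\theta$. For every
$(n-2)$-form $\eta$ over $\Lambda$,
\begin{equation}
\label{eq:exact}
L(d\eta)\in P\Lambda.
\end{equation}
Indeed, the $\omega_j$-component of $d\eta$ is a signed sum of derivatives
$\partial g/\partial x_i$ with $i\ne j$. The coefficient of $m_{r,j}$ in
such a derivative is $P$ times the coefficient of $x_im_{r,j}$ in $g$.

Give both $x_i$ and $dx_i$ the $i$th unit vector of $\Z^n$ as
\emph{multidegree}, and call the sum of the entries of a multidegree its
\emph{weight}. The form $m_{r,j}\omega_j$ has weight $(n-1)P$. Since $d$
preserves multidegree, each homogeneous component of a closed form is
closed.

Let $\iota_i$ be contraction with $x_i\,\partial/\partial x_i$. The
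operator $d\iota_i+\iota_id$ is a derivation that fixes $x_i$ and $dx_i$
and kills the other variables and their differentials. A closed form
$\theta$ of multidegree $(a_1,\ldots,a_n)$ therefore satisfies Euler's
identity
\begin{equation}
\label{eq:Euler}
a_i\theta=d(\iota_i\theta).
\end{equation}

\begin{lemma}[Vanishing in low weight]
\label{lem:low}
Let $\theta$ be a closed $(n-1)$-form over $\Lambda$ whose terms all have
weight less than $(n-1)P$. Then $L(G^*\bar\theta)=0$ for every polynomial
map $G$ over $k$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is nonzero and has a single multidegree
$(a_1,\ldots,a_n)$. As $\theta$ is an $(n-1)$-form, at least $n-1$ of the
$a_i$ are positive. Their sum is less than $(n-1)P$, so $0<a_i<P$ for some
$i$. Choose any polynomial map $\widetilde G$ over $\Lambda$ lifting $G$.
By \eqref{eq:Euler} and \eqref{eq:exact},
\[
a_i\,L(\widetilde G^*\theta)
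=L\bigl(d(\widetilde G^*\iota_i\theta)\bigr)\in P\Lambda.
\]
Write $a_i=p^eb$ with $p\nmid b$. Since $p^e<P$ and $\Lambda$ is
torsion-free, cancelling $p^e$ gives $b\,L(\widetilde G^*\theta)\in
p\Lambda$. Hence $b\,L(G^*\bar\theta)=0$ in $k$, where $b$ is invertible.
\end{proof}

\begin{proposition}[Tangent invariance]
\label{prop:invariance}
Let $\theta$ be a closed $(n-1)$-form over $\Lambda$, and let $G$ be a
polynomial map over $k$ with $G(0)=0$ and $JG(0)=I_n$. Then
$L(G^*\bar\theta)=L(\bar\theta)$.
\end{proposition}

\begin{proof}
We may assume that $\theta$ has a single weight $w$. If $w<(n-1)P$, both
sides vanish by Lemma~\ref{lem:low}, applied to $G$ and to the identity.
Suppose $w\ge(n-1)P$. Pullback by $G$ changes each $x_i$ and $dx_i$ only by
terms of weight at least two. So every term of $G^*\bar\theta-\bar\theta$
has weight greater than $w$, and $m_{r,j}\omega_j$ does not occur in it.
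\end{proof}

\section{Coefficient characters and finite jets}
\label{sec:characters}

Put $\lambda_j=x_j\omega_j$, so that $d\lambda_j=dx_1\wedge\cdots\wedge
dx_n$. The \emph{flux} of a polynomial map $F$, over $\Lambda$ or over $k$,
is the form
\[
\theta_F=F^*\lambda_j-\lambda_j.
\]
It is closed when $\det JF=1$, because $d\theta_F=(\det JF-1)\,d\lambda_j$.
From $(FG)^*=G^*F^*$ we get
\begin{equation}
\label{eq:cocycle}
\theta_{FG}=G^*\theta_F+\theta_G.
\end{equation}
The $\omega_j$-component of $\theta_F$ is $F_jM_j(F)-x_j$, and
$x_j\ne m_{r,j}$. Thus \eqref{eq:definition} says that
\[
\chi_{r,j}(F)=L(\theta_F).
\]

\begin{proposition}[Additivity]
\label{prop:additive}
For $F,G\in U_n(k)$, one has $\chi_{r,j}(FG)=\chi_{r,j}(F)+\chi_{r,j}(G)$.
\end{proposition}

\begin{proof}
Take a lift $\widetilde F$ with $\det J\widetilde F=1$ from
Lemma~\ref{lem:lift}. Then $\theta_F$ is the reduction of the closed form
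$\theta_{\widetilde F}$, so $L(G^*\theta_F)=L(\theta_F)$ by
Proposition~\ref{prop:invariance}. Apply $L$ to \eqref{eq:cocycle}.
\end{proof}

\begin{lemma}[Dependence on a jet]
\label{lem:jet}
If $F,G\in U_n(k)$ agree in degrees at most $N_r$, then
$\chi_{r,j}(F)=\chi_{r,j}(G)$.
\end{lemma}

\begin{proof}
The minors $M_j(F)$ and $M_j(G)$ agree in degrees less than $N_r$. Since
$F_j$ and $G_j$ have no constant term, $F_jM_j(F)$ and $G_jM_j(G)$ agree in
degrees at most $N_r=\deg m_{r,j}$.
\end{proof}

\section{Test shears, quotients, and finite generation}
\label{sec:shears}

For $s\in S_{n,p}$ and $a\in k$, let $v_{s,j}(a)=E_j(a\,m_{s,j})$. This map
lies in $U_n(k)$ because $N_s\ge2$.

\begin{lemma}[Values on shears]
\label{lem:delta}
One has $\chi_{r,i}(v_{s,j}(a))=\delta_{rs}\delta_{ij}\,a$.
\end{lemma}

\begin{proof}
Let $F=v_{s,j}(a)$. If $i\ne j$, then $F_iM_i(F)$ is divisible by $x_i$,
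while $m_{r,i}$ is not. If $i=j$, then $F_jM_j(F)=x_j+a\,m_{s,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $\chi_{r,j}$ are homomorphisms by Proposition~\ref{prop:additive}.

(i) We have $\chi_{r,j}(F)=0$ as soon as $N_r>\deg F_jM_j(F)$.

(ii) By Lemma~\ref{lem:delta}, a finitely supported family $(a_{s,j})$ is
the image of the product of the $v_{s,j}(a_{s,j})$, taken in any order.

(iii) Since $E_j(f)E_j(g)=E_j(f+g)$, the map
\[
(a_s)_s\longmapsto E_j\Bigl(\sum_sa_s\,m_{s,j}\Bigr)=\prod_sv_{s,j}(a_s)
\]
is a homomorphism into $U_n(k)$. It is a section of $\chi_{S,j}$ by
Lemma~\ref{lem:delta}.

(iv) The target in (ii) is an infinite-dimensional $\Fp$-vector space, and
hence a quotient of $Q_n(k)$. For finite $k$ the group $U_n(k)$ is
countable, so the dimension of $Q_n(k)$ is exactly $\aleph_0$.

(v) The first assertion is Lemma~\ref{lem:jet}. For $r\in S_{n,p}$, the map
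$v_{r,j}(1)$ agrees with the identity in degrees less than $N_r$, yet
$\chi_{r,j}(v_{r,j}(1))=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose that $F=v_{r,j}(1)$ lies in $H_{N_r-1}$. By Lemma~\ref{lem:lift},
$F=\bar A_1\cdots\bar A_t$, where each $A_u$ is an elementary map $E_i(f)$
over $\Lambda$ with $\deg f<N_r$. Pullback by $A_u$ changes just one of the
$n$ factors of $\lambda_j$, by adding $f$ or $df$. So the closed form
$\theta_{A_u}$ has only terms of weight less than $N_r+n-1=(n-1)P$.
Repeated use of \eqref{eq:cocycle} gives
\[
\theta_F=\sum_{u=1}^t(\bar A_{u+1}\cdots\bar A_t)^*\,\bar\theta_{A_u}.
\]
By Lemma~\ref{lem:low}, $L$ kills every summand. Thus $\chi_{r,j}(F)=0$,
contrary to Lemma~\ref{lem:delta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generation}]
Let $n\ge2$. The group $\Aff_n(k)$ and any finite set of tame maps lie in
some $H_D$. Choosing $r$ with $N_r>D$ in Theorem~\ref{thm:degree} shows that
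$H_D\ne\TA_n(k)$. For $n=1$ the elementary maps are translations, so
$\TA_1(k)=\Aff_1(k)$, which is finite when $k$ is.
\end{proof}

\subsection{Comparison with the Cartier characters}

Nothing above depends on this subsection. Let $k$ be finite. We recall the
definition in \cite[Sections~3--5]{BS}. Each de Rham class of degree $n-1$
over $k$ is uniquely of the form $\alpha=\sum_i[h_i^pm_{0,i}\omega_i]$, and
the Cartier operator is $C\alpha=\sum_ih_i\omega_i$. For $F\in U_n(k)$,
they set $\Phi_0(F)=[F^*\lambda_1-\lambda_1]$ and prove that the classes
$\Phi_{r+1}(F)=[C\Phi_r(F)]$ are all defined. Their character
$\chi^{\mathrm{BS}}_{r,j}(F)$ is the coefficient of $[m_{0,j}\omega_j]$ in
$\Phi_r(F)$.

\begin{proposition}[Agreement up to Frobenius]
\label{prop:comparison}
For $F\in U_n(k)$, one has
$\chi_{r,j}(F)=\chi^{\mathrm{BS}}_{r,j}(F)^{p^r}$.
\end{proposition}

\begin{proof}
By \eqref{eq:exact}, $L_{r,j}$ kills exact forms over $k$, so it is defined
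on classes. The form $\lambda_1-\lambda_j$ is closed of multidegree
$(1,\ldots,1)$, hence exact by \eqref{eq:Euler}. Therefore
$\chi_{r,j}(F)=L_{r,j}(\Phi_0(F))$. The identity
$m_{s+1,j}=m_{s,j}^p\,m_{0,j}$ gives
$L_{s+1,j}(\alpha)=L_{s,j}(C\alpha)^p$. Applying this $r$ times, we obtain
\[
\chi_{r,j}(F)=L_{0,j}(\Phi_r(F))^{p^r}=\chi^{\mathrm{BS}}_{r,j}(F)^{p^r}.
\qedhere
\]
\end{proof}

Frobenius is an automorphism of $(k,+)$, so Theorem~\ref{thm:main} holds
equally for the characters as normalized in \cite{BS}.

\section{Scope, limitations, and open problems}
\label{sec:scope}

The proof of additivity uses tameness only to lift $F$ to a polynomial map
of Jacobian determinant one over $\Lambda$. The equation $\det JF=1$ over
$k$ alone is not enough.

\begin{example}[Failure without a lift]
Let $n=2$ and $p\ge3$, and take
\[
F=(x_1+x_1^px_2^{p-1},\,x_2),
\qquad
G=E_1(x_2^{p-1}).
\]
Both maps are tangent to the identity and have Jacobian determinant one
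over $k$, although $F$ is not a polynomial automorphism. The first
coordinate of $FG$ is $x_1+x_2^{p-1}+x_1^px_2^{p-1}+x_2^{p^2-1}$. Thus
$\chi_{1,1}(FG)=1$, while $\chi_{1,1}(F)=\chi_{1,1}(G)=0$.
\end{example}

\begin{problem}[Additivity beyond the tame group]
Is $\chi_{r,j}$ additive on the group of all polynomial automorphisms that
are tangent to the identity at the origin?
\end{problem}

This is closely related to the admissibility question in
\cite[Section~7]{BS}. By the proof of Proposition~\ref{prop:additive}, the
answer is yes if every automorphism of Jacobian determinant one has a lift
of Jacobian determinant one over $\Lambda$, as conjectured in
\cite[Section~5]{MR}.

\subsection*{Conclusion}

The characters of Bara\'nczuk and \'Slusarski are, up to Frobenius, single
coefficients of $F_jM_j(F)$. Their additivity follows from Euler's identity
applied to a lift in characteristic zero. The same identity shows that, in
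every positive characteristic, generating the tame group from affine and
elementary maps requires elementary maps of unbounded degree.

\end{document}
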